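\documentclass[leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,bm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{noitemsep,topsep=1pt}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\aone}{{\mathbb A}^1}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\G}{\mathrm G_2}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\B}{\mathrm B}
\newcommand{\Q}{\mathrm Q}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\HH}{\mathrm H}
\newcommand{\EM}{\mathrm K}
\newcommand{\KM}{\mathbf K^{\mathrm M}}
\newcommand{\KMW}{\mathbf K^{\mathrm{MW}}}
\newcommand{\KQ}{\mathbf K^{\mathrm Q}}
\newcommand{\GW}{\mathbf{GW}}
\newcommand{\W}{\mathbf W}
\newcommand{\M}{\mathbf M}
\newcommand{\N}{\mathbf N}
\newcommand{\bpi}{\bm{\pi}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\et}{\mathrm{\acute et}}
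\newcommand{\cd}{\operatorname{cd}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\sP}{\mathscr P}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1.}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{remintro}[thmintro]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Generically split octonion algebras\\ in dimensions four and five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify generically split octonion algebras over smooth affine schemes of dimension at most $5$ over an algebraically closed field of any characteristic. Up to dimension $4$, the second Chern class is a bijection onto $\CH^2$. In dimension $5$, its image is cut out by the mod $3$ equation $P^1x=x^2$, and its fiber over $x$ is a torsor under the cokernel of $P^1+x$. The same description holds for fourfolds over perfect fields of cohomological dimension $1$ and for threefolds over every field. In these ranges we also decide which algebras come from Zorn's construction and which have isometric norm forms. Examples show that the bounds $4$ and $5$ are optimal.
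\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}
The aim of this paper is to find the exact range of dimensions in which the second Chern class and a mod $3$ invariant control generically split octonion algebras. We (i) classify the algebras in this range, (ii) characterize the Zorn algebras among them, (iii) determine when two of them have isometric norm forms, and (iv) show that the range cannot be enlarged.

Let $X$ be a smooth affine scheme of dimension $d$ over a field $k$. The isomorphism classes of generically split octonion algebras over $X$ form the set $\HH^1_{\Nis}(X,\G)$. Asok, Hoyois and Wendt \cite{AHW19} studied this set by obstruction theory and defined a second Chern class
\[
c_2:\HH^1_{\Nis}(X,\G)\longrightarrow \CH^2(X).
\]
Their main theorem \cite[Theorem 1]{AHW19} concerns infinite fields $k$. It says that $c_2$ is bijective if $d\le 2$. If $d=3$ and $\operatorname{char}k\neq2$, it says that $c_2$ is surjective, that the algebras with $c_2=0$ come from a quotient of $\HH^3(X,\KM_4/3)$, and that $c_2$ is bijective when $k$ is algebraically closed. We know of no later classification for general $X$ with $d\geq4$.

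\subsubsection*{The classification}
Write $\cd(k)$ for the Galois cohomological dimension of $k$. We work under the hypothesis
\begin{equation}\label{range}\tag{$*$}
d\le 3,\qquad\text{or}\qquad k\text{ is perfect and }d+\cd(k)\le 5.
\end{equation}
There is no condition on the characteristic. The groups $\HH^1(X,\KM_2)$ and $\HH^3(X,\KM_4/3)$ are the motivic cohomology groups $\HH^{3,2}(X,\Z)$ and $\HH^{7,4}(X,\Z/3)$. If $P^1$ is the first mod $3$ reduced power operation and $x\in\CH^2(X)$, we may therefore set
\[
D_x(X):=\coker\Bigl(\HH^1(X,\KM_2)\xrightarrow{\ y\,\mapsto\,P^1y+xy\ }\HH^3(X,\KM_4/3)\Bigr).
\]

\begin{thmintro}[See Theorem \ref{thm:classification}]\label{intro:main}
Let $X$ be a smooth affine $k$-scheme satisfying \eqref{range}.
\begin{enumerate}
\item The image of $c_2$ consists of the $x\in\CH^2(X)$ such that $P^1x=x^2$ in $\CH^4(X)/3$.
\item The fiber of $c_2$ over such an $x$ is a torsor under $D_x(X)$.
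\item If $k$ is perfect and $d+\cd(k)\le4$, then $c_2$ is bijective.
\end{enumerate}
In particular, over any algebraically closed field, (1) and (2) hold for $d\le5$ and $c_2$ is bijective for $d\le4$.
\end{thmintro}

\begin{remintro}
For threefolds, Theorem \ref{intro:main} adds characteristic $2$ and describes every fiber of $c_2$. Its proof identifies the operation $\Omega k_3$ of \cite{AHW19} with $\pm P^1$, which answers the question in \cite[Remark 4.1.8]{AHW19}. Finite fields can be included because of \cite{AHW20}.
\end{remintro}

\subsubsection*{Zorn algebras and norm forms}
Zorn's vector matrix construction turns an oriented rank $3$ vector bundle into an octonion algebra. By \cite[Theorem 5]{AHW19}, every generically split algebra over a fourfold over an algebraically closed field arises in this way. The same is shown there for fivefolds in characteristic $0$ with $\CH^4(X)/2=0$. We give a necessary and sufficient condition.

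\begin{thmintro}[See Theorem \ref{thm:zorn}]
Assume \eqref{range}. A generically split octonion algebra $O$ over $X$ is a Zorn algebra if and only if some $\xi\in K_0(X)$ has $c_1(\xi)=0$, $c_2(\xi)=c_2(O)$ and $c_4(\xi)=0$.
\end{thmintro}

Two algebras $O,O'$ with the same second Chern class $x$ have a difference class $\delta(O,O')\in D_x(X)$. It is defined in every dimension and gives the torsor structure in Theorem \ref{intro:main}. Norm forms were known to determine generically split algebras for $d\le2$, and algebras with trivial spinor bundle were treated up to $d=4$ under hypotheses on $k$ \cite[Theorems 7 and 9]{AHW19}.

\begin{thmintro}[See Theorem \ref{thm:norms}]
Assume \eqref{range}. Two generically split octonion algebras $O,O'$ over $X$ have isometric norm forms if and only if $c_2(O)=c_2(O')$ and $\delta(O,O')$ comes from $\HH^3(X,\KM_4)$. If $k$ is perfect and $d+\cd(k)\le4$, such algebras are determined by their norm forms.
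\end{thmintro}

\subsubsection*{Optimality of the bounds}
\begin{thmintro}[See Theorem \ref{thm:examples}]
Over every algebraically closed field, each of the following fails for some smooth affine fivefold: surjectivity of $c_2$, injectivity of $c_2$, determination by the norm form, and surjectivity of Zorn's construction. Theorem \ref{intro:main}(1) fails for some smooth affine sixfold. Over $\mathbb C$, the invariants $c_2$ and $\delta$ fail to separate the algebras over some smooth affine sixfold.
\end{thmintro}

A non-split algebra with split norm over a fivefold already appears in \cite[Theorem 4.3.6]{AHW19}, in characteristic $\neq2,3$. The idea of finding examples in complements of hypersurfaces over $k(t)$ is Mohan Kumar's \cite{MK85}. Steenrod operations on hypersurface complements were used for a similar purpose in \cite{AFH19}.

\subsubsection*{Overview of sections}
To pass beyond dimension $3$ one has to control $\bpi_4(\B\G)$ and $\bpi_5(\B\G)$. We do not compute these sheaves. For the second, a torsion statement suffices. For the first, we find generators of the fourfold contraction, using $\Spin_7$ away from the prime $3$ and the affine Grassmannian of $\G$ away from the prime $2$. Reading homotopy groups of a Lie group from the cells of its loop space goes back to Bott \cite{Bot56}, and Bachmann's theorem \cite{Bac19} makes this method available here. Filtrations by open subsets are used in a similar way in \cite{MS23}.

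Section \ref{sec:geometry} contains the geometry and Section \ref{sec:sheaves} the results on homotopy sheaves. Section \ref{sec:classification} proves the theorems above.

\subsubsection*{Preliminaries/Notation}
Spaces, fibers, connectivity and the homotopy sheaves $\bpi_i$ are those of $\aone$-homotopy theory, and $\B G$ means $\B_{\Nis}G$. The split affine quadrics satisfy $\Q_{2n-1}\simeq\A^n\smallsetminus0\simeq S^{n-1}\wedge\Gm^{\wedge n}$ and $\Q_{2n}\simeq S^n\wedge\Gm^{\wedge n}$, already over $\Z$ \cite{ADF17}. The space $\EM(A(b),a)$ represents $\HH^{a,b}(-,A)$. When $k$ is imperfect, we only use homotopy sheaves pulled back from the prime field. We rely on the following results.

\begin{enumerate}[label=(P\arabic*)]
\item\label{P:morel} \cite{Mor12} The sheaves $\bpi_i$, $i\ge2$, are strictly $\aone$-invariant. Such sheaves form an abelian category on which contraction is exact, and $\bpi_i(\Omega_{\Gm}\mathscr Y)=\bpi_i(\mathscr Y)_{-1}$ for connected $\mathscr Y$. By the Gersten resolution, $\HH^i(X,\M)=0$ if $\M_{-i}=0$ or $i>\dim X$. For $m\ge2$ and $j\geq 1$, the space $S^m\wedge\Gm^{\wedge j}$ is $(m-1)$-connected with $\bpi_m=\KMW_j$. One has $(\KMW_j)_{-i}=\KMW_{j-i}$, which is $\GW$ for $i=j$ and $\W$ for $i>j$. The kernel of $\KMW_j\to\KM_j$ is $\eta\KMW_{j+1}\cong\mathbf I^{j+1}$ (see \cite{Car23} for characteristic $2$). For $1\le i\le n-2$ one has $\bpi_i(\SL_n)=\KQ_{i+1}$. Finally,
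\[
\operatorname{Hom}(\KMW_j,\M)=\M_{-j}(k)\qquad(j\ge1).
\]
We call an element of this group a \emph{class of weight $j$} in $\M$. Classes lift along epimorphisms.

\item \cite{AHW18,AHW20} For $G$ split semisimple and $X$ smooth affine, $[X,\B G]=\HH^1_{\Nis}(X,G)$. If $H\subset G$ are two such groups and $G\to G/H$ is Nisnevich locally trivial, then $G/H\to\B H\to\B G$ is a fiber sequence.

\item\label{P:obstruction} \cite[Appendix B]{Mor12} Let $\mathscr E\to\mathscr B$ be a map of simply connected spaces with simply connected fiber $\mathscr F$. The obstructions to lifting a map $X\to\mathscr B$ through the Moore--Postnikov tower lie in $\HH^{i+1}(X,\bpi_i\mathscr F)$. The lifts at each stage are permuted transitively by $\HH^i(X,\bpi_i\mathscr F)$, naturally in $\mathscr E\to\mathscr B$. Thus $[X,\mathscr E]\to[X,\mathscr B]$ is surjective if the first groups vanish, and injective if the second groups vanish. For $\B\SL_{n-1}\to\B\SL_n$, the primary obstruction in $\HH^n(X,\KMW_n)$ maps to $\pm c_n\in\CH^n(X)$ \cite{AF16}.

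\item\label{P:RR} \cite[Example 15.3.1]{Ful98} If $Z\subset X$ is a subvariety of codimension $i>0$, then $c_j(\mathscr O_Z)=0$ for $0<j<i$ and $c_i(\mathscr O_Z)=(-1)^{i-1}(i-1)![Z]$. In particular, $c_i$ maps a generator of $\widetilde K_0(\Q_{2i})=\Z$ to $\pm(i-1)!\in\CH^i(\Q_{2i})=\Z$.

\item\label{P:suslin} \cite{Sus77} A unimodular row $(a_1,a_2,a_3^2,\dots,a_m^{m-1})$ can be completed to a matrix in $\SL_m$. Hence some composite $\Q_{2m-1}\to\SL_m\to\SL_m/\SL_{m-1}=\Q_{2m-1}$ has a degree in $\GW(k)$ of rank $(m-1)!$.

\item For each prime $\ell$ there are reduced power operations on mod $\ell$ motivic cohomology that commute with both suspensions \cite{Voe03}, also when $\ell=\operatorname{char}k$ \cite{Pri20}. On Chow groups, the total operation is multiplicative and sends a divisor class $a$ to $a+a^\ell$. For $\ell=2$ we write $S^i$ for the operation raising codimension by $i$.
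\end{enumerate}

\section{Geometry of \texorpdfstring{$\G$}{G2} and of its affine Grassmannian}\label{sec:geometry}
We first recall the homogeneous spaces attached to $\G$ and lift the cubing map of the octonionic sphere to $\Spin_7$. We then describe the bottom cells of $\Omega_{\Gm}\G$. The field $k$ is arbitrary in this section.

\subsection{Homogeneous spaces and the cubing map}
Consider the inclusions $\SL_3\subset\G\subset\Spin_7\subset\Spin_8$ and $\SL_3\subset\SL_4=\Spin_6\subset\Spin_7$. The map $\B\SL_3\to\B\G$ represents Zorn's construction \cite[\S3.1]{AHW19}.

\begin{prop}[Asok--Hoyois--Wendt]\label{prop:homogeneous}
The inclusions induce isomorphisms
\[
\G/\SL_3\cong\Spin_7/\SL_4\cong\Q_6,\qquad \SL_4/\SL_3\cong\Spin_7/\G\cong\Q_7,
\]
and $\Spin_8/\G\cong\Spin_7/\G\times\Q_7$. All these quotient maps are Nisnevich locally trivial. The rank $3$ bundle $\mathscr V$ on $\Q_6$ associated with $\G\to\G/\SL_3$ generates $\widetilde K_0(\Q_6)$, so that $c_3(\mathscr V)=\pm2$.
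\end{prop}

\begin{proof}
See \cite[Theorem 2.3.5, Proposition 2.3.8 and Lemma 3.3.7]{AHW19}. The last reference is needed only over $\mathbb C$. Indeed, $\G/\SL_3$ is, over $\Z$, the quadric $\Q_6$ of octonions of trace $1$ and norm $0$, and $\widetilde K_0(\Q_6)=\Z$ is unchanged by base change from $\Z$ to a field.
\end{proof}

The map in the next lemma is classical in topology \cite{TSY57}.

\begin{lem}\label{lem:cube}
There is a pointed morphism $t:\Q_7\to\Spin_7$ whose composite with $\Spin_7\to\Spin_7/\G\cong\Q_7$ induces multiplication by $3$ on all homotopy sheaves.
\end{lem}

\begin{proof}
By \cite[\S3 and Theorem 4.1]{AG19}, $\Spin_8$ is the group of triples $(g_1,g_2,g_3)$ of special isometries of the split octonions with $g_1(xy)=g_2(x)g_3(y)$. Moreover, $(g_2(1),g_3(1))$ identifies $\Spin_8/\G$ with the square of the quadric $\Q_7$ of norm one octonions. The subgroup $\Spin_7$ is defined by $g_1(1)=1$, so $g_2(1)$ identifies $\Spin_7/\G$ with $\Q_7$.

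For $a$ of norm one, the Moufang identities $a(xy)=(axa)(a^{-1}y)$ and $(xy)a^{-1}=(xa)(a^{-1}ya^{-1})$ give
\[
a(xy)a^{-1}=(axa^2)(a^{-2}ya^{-1}).
\]
The three isometries in this formula are special because $\Q_7$ is connected. They define $t(a)\in\Spin_7$, with $g_2(1)=a^3$. Octonion multiplication makes $\Q_7$ an H-space, so $a\mapsto a^3$ induces multiplication by $3$ on homotopy sheaves.
\end{proof}

\subsection{A filtration of the affine Grassmannian}
Let $\Gr=\G((z))/\G[[z]]$, viewed as a sheaf on smooth $k$-schemes. Bachmann's theorem \cite{Bac19} gives an equivalence $\Gr\simeq\Omega_{\Gm}\G$. Since Schubert varieties are singular, we filter $\Gr$ by open subsets.

\begin{prop}\label{prop:cells}
There is an exhaustive filtration $\emptyset=V_{-1}\subset V_0\subset V_1\subset\cdots$ of $\Gr$ by open subfunctors with the following properties.
\begin{enumerate}
\item $V_m$ is the union of $V_{m-1}$ and finitely many open subfunctors $\Omega$, any two of which meet inside $V_{m-1}$. Each pair $(\Omega,\Omega\cap V_{m-1})$ is equivalent to $(\A^m,\A^m\smallsetminus0)$. For $m\le3$ there is exactly one $\Omega$.
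\item $V_2\simeq\PP^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a Borel pair of $\G$ and a faithful representation with a basis of weight vectors. Let $\rho$ be the sum of the positive coroots, and let $\Gm$ act on loops by
\[
(s\cdot g)(z)=\rho(s)\,g(s^Nz)\,\rho(s)^{-1},\qquad N\gg0.
\]
The weights are positive on positive affine roots. The Laurent polynomial loops with $\lim_{s\to\infty}s\cdot g=1$ form the group $U^-$ of elements of $\G[z^{-1}]$ whose value at $\infty$ lies in the negative maximal unipotent subgroup.

A cocharacter $\lambda$ defines a fixed point $e_\lambda=z^\lambda\in\Gr$. Its Iwahori orbit $C_\lambda$ is an affine space, of dimension $\ell(\lambda)$ say, on which $\Gm$ acts with positive weights. The closure of $C_\lambda$ is projective, and its boundary is a union of cells of smaller dimension. By Bott's formula, $\sum_\lambda q^{\ell(\lambda)}=(1-q)^{-1}(1-q^5)^{-1}$. We use two further facts, for which see \cite{Fal03} and \cite[Theorem 2.3.1 and \S3]{CHL18}. The orbits $U^-e_\lambda$ partition the geometric points of $\Gr$. The group $H=\ker(\G[z^{-1}]\to\G)$ maps to $\Gr$ by an open immersion.

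\step{Step 1} Put $H_\lambda=z^\lambda Hz^{-\lambda}$ and $\Omega_\lambda=H_\lambda e_\lambda\cong H_\lambda$. We recall the usual product decomposition of this open set. Let $U_\lambda$ be the product of the positive affine root groups contained in $H_\lambda$, so that $U_\lambda\cong U_\lambda e_\lambda=C_\lambda$. Put $\Sigma_\lambda=H_\lambda\cap U^-$.

Reducing $z^{-\lambda}hz^\lambda$ modulo $z^{-r}$ maps $H_\lambda$ equivariantly to the smooth connected unipotent group $J$ of jets with constant term $1$. No weight of $\Gm$ on the Lie algebra of $J$ is zero. Hence multiplication $J^-\times J^+\to J$ is an isomorphism, where $J^\mp$ are the subgroups of negative and positive weights \cite[\S2.1]{CGP15}. For $r\gg0$, the group $U_\lambda$ maps isomorphically to $J^+$. All discarded matrix coefficients then have negative weight, so the preimage of $J^-$ is $\Sigma_\lambda$. It follows that $H_\lambda=\Sigma_\lambda\times U_\lambda$ and
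\[
\Omega_\lambda\cong\Sigma_\lambda\times C_\lambda .
\]
The action of $\Gm$ on $\Sigma_\lambda$ extends to $s=\infty$ and gives an $\aone$-contraction of $\Sigma_\lambda$.

\step{Step 2} A geometric point lies in $U^-e_\lambda$ exactly when its limit as $s\to\infty$ is $e_\lambda$. It then lies in the invariant open set $\Omega_\lambda$. The limit of a point of $\Sigma_\lambda\times(C_\lambda\smallsetminus e_\lambda)$ lies in the boundary of $C_\lambda$, so it is some $e_\mu$ with $\ell(\mu)<\ell(\lambda)$.

Thus $V_m:=\bigcup_{\ell(\lambda)\le m}\Omega_\lambda$ consists of the points with limit $e_\mu$, $\ell(\mu)\le m$. If $\ell(\lambda)=m$, then $\Omega_\lambda\cap V_{m-1}=\Sigma_\lambda\times(C_\lambda\smallsetminus e_\lambda)$, and the other points of $\Omega_\lambda$ have limit $e_\lambda$. This proves (1).

\step{Step 3} The affine simple root and the long simple root form a diagram of type $\mathrm A_2$. The orbit of $e_0$ under the corresponding $\SL_3$ is a plane $\PP^2$, which is the union of the cells of dimension $\le2$. We show by induction that $\PP^m\to V_m$ is an equivalence for $m\le2$. Let $\ell(\lambda)=m$. The open cover $\PP^m=(\PP^m\smallsetminus e_\lambda)\cup C_\lambda$ maps to the open cover $V_m=V_{m-1}\cup\Omega_\lambda$. The map is an equivalence on the first members by induction, since $\PP^m\smallsetminus e_\lambda\simeq\PP^{m-1}$. It is an equivalence on the second members and on the intersections by Steps 1 and 2.
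\end{proof}

\section{The low-degree \texorpdfstring{$\aone$}{A1}-homotopy type of \texorpdfstring{$\B\G$}{BG2}}\label{sec:sheaves}
We compare $\B\G$ with a space built from two motivic Eilenberg--Mac Lane spaces (Theorem \ref{thm:thirdstage}). We then prove the two results on higher homotopy sheaves needed for the classification (Proposition \ref{prop:torsion} and Theorem \ref{thm:pi4}).

\subsection{The first \texorpdfstring{$k$}{k}-invariant}
In this subsection we may work over the prime field and extend scalars afterwards. Since $\Q_6$ is $2$-connected, $\B\G$ is simply connected and $\bpi_2(\B\G)=\bpi_2(\B\SL_3)=\KM_2$.

\begin{lem}\label{lem:cohomology}
The class $c_2\in\HH^{4,2}(\B\SL_3,\Z)$ extends uniquely to $\B\G$ and to $\B\Spin_8$. The map $c_2:\B\G\to\EM(\Z(2),4)$ is an isomorphism on $\bpi_2$. The restriction $\HH^{*,*}(\B\G,\Z/3)\to\HH^{*,*}(\B\SL_3,\Z/3)$ is injective.
\end{lem}

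\begin{proof}
For $H\subset G$ as in Proposition \ref{prop:homogeneous}, the map $\B H\to\B G$ is the realization of the projection of simplicial schemes $G^\bullet\times G/H\to G^\bullet$. The reduced motives of $\Q_6$ and $\Q_7\times\Q_7$ are sums of Tate motives of weight $\ge3$. For these two quotients the projection is therefore a levelwise isomorphism on $\HH^{*,2}$, which proves the first assertion.

On $\bpi_2$ the map $c_2$ is an element of $\operatorname{End}(\KM_2)=\Z$. It can be computed on $\Q_4$, where it is $\pm1$ by \ref{P:RR}. Finally, $c_3(\mathscr V)=\pm2$, so the classes $1$ and $c_3$ define a levelwise isomorphism
\[
\HH^{a,b}(\G^n,\Z/3)\oplus\HH^{a-6,b-3}(\G^n,\Z/3)\longrightarrow\HH^{a,b}(\G^n\times\Q_6,\Z/3).
\]
They therefore define an isomorphism after realization.
\end{proof}

Let $\iota$ be the fundamental class of $\EM(\Z(2),4)$, reduced mod $3$. Define $\sP$ by the fiber sequence
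\[
\sP\longrightarrow\EM(\Z(2),4)\xrightarrow{\ \theta=P^1\iota-\iota^2\ }\EM(\Z/3(4),8).
\]
This is modeled on the first $3$-primary $k$-invariant of $BSU(2)$. If a vector bundle has Chern roots $a_i$ with $\sum a_i=0$, then Newton's identities give $P^1c_2=\sum_{i\ne j}a_i^3a_j=-\sum a_i^4=-2c_2^2+4c_4$. Thus
\begin{equation}\label{eq:wu}
\theta(c_2)=c_4\quad\text{in }\HH^{8,4}(\B\SL_n,\Z/3).
\end{equation}
By the case $n=3$ and Lemma \ref{lem:cohomology}, $\theta(c_2)$ vanishes on $\B\G$. We fix a pointed lift $\varphi:\B\G\to\sP$ of $c_2$.

The torsor $\SL_4\to\Q_7$ is classified by a map $\Q_7\to\B\SL_3$. Its composite with $\B\SL_3\to\B\G$ classifies $\Spin_7\to\Q_7$. On $\bpi_3$ we obtain
\[
\alpha_0:\KMW_4\longrightarrow\bpi_3(\B\SL_3),\qquad\alpha:\KMW_4\longrightarrow\bpi_3(\B\G).
\]
In characteristic $\ne2$, the next lemma follows from \cite{AF14} and \cite[Theorem 3.4.6]{AHW19}.

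\begin{lem}\label{lem:alpha}
The morphism $\alpha_0$ factors through $\KM_4/6$. The morphism $\alpha$ induces $\bar\alpha:\KM_4/3\to\bpi_3(\B\G)$, which is an epimorphism after one contraction.
\end{lem}

\begin{proof}
Let $L/k$ be a field extension and $u\in L^\times$. Conjugation by $\operatorname{diag}(u,u,u,1)$ on $\SL_4$ fixes $\SL_3$ pointwise. It is thus an automorphism of the pointed torsor $\SL_4\to\Q_7$, covering a linear automorphism of $\Q_7\simeq\A^4\smallsetminus0$ of degree $\langle u^3\rangle=\langle u\rangle$. So $\alpha_0$ kills $(\langle u\rangle-1)\KMW_4(L)=\eta[u]\KMW_4(L)$, and it factors through $\KM_4$. By \ref{P:suslin} it factors through $\KM_4/6$. By Lemma \ref{lem:cube}, $3\alpha=0$.

The cokernel of $\alpha$ is $\bpi_3(\B\Spin_7)$. By the fiber sequence $\Q_6\to\B\SL_4\to\B\Spin_7$, this is the cokernel of the morphism $\KMW_3\to\KQ_3$ given by the class of $\mathscr V$ in $\widetilde K_0(\Q_6)=(\KQ_3)_{-3}(k)=\Z$. That class is a generator, so the morphism is the symbol map up to sign. Its contraction $\KMW_2\to\KQ_2$ is an epimorphism.
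\end{proof}

\begin{thm}\label{thm:thirdstage}
The morphisms $\KM_4/3\xrightarrow{\bar\alpha}\bpi_3(\B\G)\xrightarrow{\varphi}\bpi_3(\sP)$ become isomorphisms after one contraction. For every smooth $k$-scheme $X$, the maps
\[
[X,\tau_{\le3}\B\G]\longrightarrow[X,\tau_{\le3}\sP]\longleftarrow[X,\sP]
\]
are bijective.
\end{thm}

\begin{proof}
We have $\bpi_i\EM(A(b),a)=\mathscr H^{a-i}(A(b))$, whose $j$-fold contraction is $\mathscr H^{a-i-j}(A(b-j))$. Recall that $\Z(1)=\Gm[-1]$ and that these sheaves vanish in negative weight. It follows that $\sP$ is simply connected, that $\bpi_2(\sP)=\KM_2$, and that $\bpi_i(\sP)_{-4}=0$ for $i\ge4$. It also follows that the fiber inclusion $\EM(\Z/3(4),7)\to\sP$ induces a morphism $\KM_4/3\to\bpi_3(\sP)$ which is an isomorphism after one contraction.

The lift $\varphi$ gives a map from $\B\SL_3\to\B\SL_4$ to $\sP\to\EM(\Z(2),4)$. On fibers we obtain a class $v\in\HH^{7,4}(\Q_7,\Z/3)=\Z/3$. We claim that $v\ne0$. The same square lifts $\theta(c_2)$ to a class $\bar\theta$ on the cofiber $\B\SL_4/\B\SL_3$, and the restriction of $\bar\theta$ to $\Sigma\Q_7$ is the suspension of $\pm v$. This cofiber is the Thom space of the tautological bundle. Its group $\HH^{8,4}(-,\Z/3)$ is generated by the Thom class and restricts isomorphically to $\Sigma\Q_7$. By \eqref{eq:wu}, $\bar\theta$ lifts $c_4\ne0$. This proves the claim.

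Consequently $\varphi\bar\alpha$ is, up to sign, the morphism induced by the fiber inclusion. Together with Lemma \ref{lem:alpha}, this gives the first assertion. Since $\varphi$ is an isomorphism on $\bpi_2$, the fiber of $\tau_{\le3}\varphi$ has homotopy sheaves only in degrees $2$ and $3$, and both are killed by one contraction. Both bijections now follow from \ref{P:morel} and \ref{P:obstruction}.
\end{proof}

\subsection{Torsion in homotopy sheaves}
For the rest of Section \ref{sec:sheaves}, \emph{$k$ is perfect and not formally real}. For every extension $L/k$, the ring $\W(L)$ is then local and killed by a power of $2$, its units are the forms of odd rank, and $\GW(L)[1/2]=\Z[1/2]$. The results of this subsection are consequences of the work of Asok, Fasel and Hopkins \cite{AFH22} on localization and on the splitting of $\SL_n$.

\begin{lem}\label{lem:degree}
Let $m\ge3$. A self-map of $\Q_{2m-1}$ whose degree has rank $r\ne0$ induces automorphisms of the sheaves $\bpi_i(\Q_{2m-1})\otimes\Z[1/2r]$.
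\end{lem}

\begin{proof}
The degree divides some power $n$ of $2r$ in $\GW(k)$, so it suffices to treat the map of degree $n$. Writing $\Q_{2m-1}$ as a simplicial suspension, we see that this map is a $\Z[1/n]$-local equivalence. Localizing a simply connected space localizes its homotopy sheaves \cite[\S4]{AFH22}.
\end{proof}

\begin{prop}\label{prop:torsion}
The following groups are torsion:
\begin{enumerate}
\item $\bpi_i(\SL_n)_{-j}(k)$ and $\bpi_i(\Q_{2n-1})_{-j}(k)$, for $i\geq2$, $n\ge3$ and $j>\max(i,n)$;
\item $\bpi_4(\B\G)_{-j}(k)$ and $\bpi_5(\B\G)_{-j}(k)$, for $j\ge5$.
\end{enumerate}
\end{prop}

\begin{proof}
By \ref{P:suslin} and Lemma \ref{lem:degree}, $\SL_m\to\Q_{2m-1}$ is rationally surjective on homotopy sheaves for $m\ge3$. Put $A(\mathscr Y)=\bpi_i(\mathscr Y)_{-j}(k)\otimes\mathbb Q$. Then $A(\Q_{2n-1})$ is a quotient of $A(\SL_n)$, and $A(\SL_\infty)=K_{i+1-j}(k)\otimes\mathbb Q$ has a filtration with graded pieces $A(\SL_n)$ and $A(\Q_{2m-1})$, $m>n$. If $j>i+1$, then $A(\SL_\infty)=0$. If $j=i+1$, then $A(\SL_\infty)$ has dimension $1$, and so does the piece $A(\Q_{2j-1})=\GW(k)\otimes\mathbb Q$. In both cases $A(\SL_n)=0$, which proves (1).

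For (2), use the exact sequences $\bpi_i(\SL_3)\to\bpi_i(\G)\to\bpi_i(\Q_6)$ with $i=3,4$. The group $\bpi_3(\Q_6)_{-j}(k)=\W(k)$ is torsion. By the simplicial suspension theorem \cite[Theorem 6.61]{Mor12}, $\bpi_4(\Q_6)$ is a quotient of $\bpi_3(\Q_5)$, to which (1) applies.
\end{proof}

\subsection{The fourth homotopy sheaf}
We say that a family of classes $\KMW_{j_a}\to\M$ \emph{generates $\M$ after $n$ contractions} if the $n$-fold contraction of $\bigoplus_a\KMW_{j_a}\to\M$ is an epimorphism.

\begin{thm}\label{thm:pi4}
The classes of weight $\ge5$ generate $\bpi_4(\B\G)$ after four contractions.
\end{thm}

\begin{proof}
Let $\M=\bpi_4(\B\G)=\bpi_3(\G)$, and let $\mathbf C$ be its quotient by the images of all classes of weight $\ge5$. Steps 1--3 show that $3\mathbf C_{-4}=0$, and Steps 4--5 show that $\mathbf C_{-4}[1/2]=0$.

Put $\N=\bpi_3(\Spin_7)$ and let $q:\N\to\bpi_3(\Q_7)=\KMW_4$ be induced by the projection. If $s$ is a class of weight $4$ in $\N$ or in $\bpi_3(\SL_4)$, write $r(s)$ for the rank of $qs\in\GW(k)$.

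\step{Step 1} The fibration $\SL_4\to\SL_5\to\Q_9$ gives an exact sequence
\[
\KMW_5\xrightarrow{\ \gamma\ }\bpi_3(\SL_4)\longrightarrow\KQ_4\longrightarrow0.
\]
A class $s$ of weight $4$ in $\bpi_3(\SL_4)$ defines a rank $4$ bundle on $\Q_8$ by clutching. Its Euler class is $qs$ up to a unit, so $r(s)=\pm c_4$. By \ref{P:RR}, $r(s)$ is $\pm6$ times the image of $s$ in $(\KQ_4)_{-4}(k)=\Z$. Hence the set of values of $r$ on such classes is $6\Z$. If $r(s)=6$, then $s$ lifts the symbol map $\KMW_4\to\KQ_4$ up to sign, and so $\gamma$ and $s$ generate $\bpi_3(\SL_4)$ after three contractions.

\step{Step 2} We claim that $\gamma$ and the class $t$ of Lemma \ref{lem:cube} generate $\N$ after four contractions. Since $(\KQ_3)_{-4}=0$, the fibration $\SL_4\to\Spin_7\to\Q_6$ gives an exact sequence of $\GW$-modules
\[
\bpi_3(\SL_4)_{-4}\longrightarrow\N_{-4}\xrightarrow{\ p\ }\W\longrightarrow0.
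\]
Choose $t_0\in\N_{-4}(k)$ with $p(t_0)=1$. Suppose that $p(t)$ has even rank, and lift it to $g\in\GW(k)$ of rank $0$. Then $t-gt_0$ comes from $\bpi_3(\SL_4)$ and $r(t-gt_0)=r(t)=3$, contrary to Step 1. So $p(t)$ is a unit, and the image of $t$ maps onto $\W$.

Let $h\in\GW(k)$ be the hyperbolic form. As $p(ht)=0$, the class $ht$ comes from a class $s$ in $\bpi_3(\SL_4)$, and $r(s)=6$. The claim follows from Step 1.

\step{Step 3} Multiplication by $3$ is bijective on $\operatorname{Hom}(\KMW_5,\KMW_4)=\W(k)$. Write $q\gamma=3w$ and set $\gamma'=\gamma-t\circ w$. Then $\gamma'$ and $t$ generate $\N$ after four contractions, $q\gamma'=0$ and $qt=3$. The sheaf $\GW$ has no $3$-torsion, so $\gamma'$ generates $\ker q$ after four contractions. Now consider the exact sequence
\[
\bpi_4(\Spin_7)\longrightarrow\bpi_4(\Q_7)\longrightarrow\M\longrightarrow\ker q\longrightarrow0.
\]
The class $\gamma'$ has weight $5$ and lifts to $\M$. The cokernel of the first arrow is killed by $3$, by Lemma \ref{lem:cube}. Thus $3\mathbf C_{-4}=0$.

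\step{Step 4} The space $\Gr\simeq\Omega_{\Gm}\G$ is connected, and $\bpi_1(\Gr)=(\KM_2)_{-1}=\Gm$. Its universal cover is therefore the $\Gm$-torsor $Y\to\Gr$ attached to a generator of $\operatorname{Pic}(\Gr)=\operatorname{Hom}(\Gm,\Gm)=\Z$. We have $\bpi_3(Y)=\M_{-1}$, and $\bpi_2(Y)=\KM_3/3$ by Theorem \ref{thm:thirdstage}.

Let $Y_m$ be the preimage of $V_m$. By Proposition \ref{prop:cells}, $\Gr/V_2$ is $2$-connected, so $\operatorname{Pic}(\Gr)\cong\operatorname{Pic}(V_2)=\operatorname{Pic}(\PP^2)$. Hence $Y_2\simeq\A^3\smallsetminus0\simeq\Q_5$. The torsor is trivial over each of the contractible sets $\Omega$. So $Y_m/Y_{m-1}$ is a wedge of copies of
\[
\bigl(\A^m/(\A^m\smallsetminus0)\bigr)\wedge(\Gm)_+\simeq(S^m\wedge\Gm^{\wedge m})\vee(S^m\wedge\Gm^{\wedge m+1}),
\]
with a single copy for $m=3$. It follows that $Y/Y_2$ is $2$-connected, and that $\bpi_3(Y/Y_2)$ is generated by a class $a$ of weight $3$ and a class $b$ of weight $4$. Both $Y_2$ and $Y$ are simply connected. The relative Hurewicz theorem \cite[\S4]{AFH22} thus identifies $\bpi_3(Y/Y_2)$ with $\bpi_2$ of the fiber of $Y_2\to Y$, and we get an exact sequence
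\[
\bpi_3(\Q_5)\longrightarrow\M_{-1}\longrightarrow\bpi_3(Y/Y_2)\xrightarrow{\ \partial\ }\KMW_3\longrightarrow\KM_3/3\longrightarrow0.
\]

\step{Step 5} Invert $2$ in this sequence. Then $\partial b\in\W(k)[1/2]$ vanishes. Since the cokernel of $\partial$ is torsion, $\partial a\in\Z[1/2]$ is non-zero, and so it acts injectively on $\GW[1/2]=\Z[1/2]$. Therefore $b$ generates $\ker\partial$ after three contractions.

The projection $\SL_3\to\Q_5$ extends to $\SL_4\to\SL_4/\mathrm{Sp}_4\cong\Q_5$; this is the orbit map of $e_1\wedge e_2+e_3\wedge e_4$ in the quadric of bivectors of Pfaffian $1$. By \ref{P:suslin} and Lemma \ref{lem:degree}, $\bpi_3(\Q_5)[1/2]$ is then a quotient of $\bpi_3(\SL_4)[1/2]$. By Step 1, it is generated after three contractions by classes of weights $4$ and $5$.

Thus, with $2$ inverted, classes of weight $\ge4$ generate $\M_{-1}$ after three contractions. A class of weight $j$ in $\M_{-1}$ is the contraction of a class of weight $j+1$ in $\M$, since both are given by elements of $\M_{-j-1}(k)$. Hence $\mathbf C_{-4}[1/2]=0$.
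\end{proof}

\section{Classification of octonion algebras}\label{sec:classification}
We now show that, under \eqref{range}, the homotopy sheaves of $\B\G$ above degree $3$ contribute nothing. The classification follows, and we apply it to Zorn algebras and norm forms. The last subsection contains the examples.

\subsection{The classification theorem}
Let $X$ be a smooth affine $k$-scheme of dimension $d$, which we may assume connected.

\subsubsection*{Vanishing of cohomology}
The first lemma is of a well-known kind; compare \cite{FRS12}.

\begin{lem}\label{lem:milnorvanishing}
Suppose that $k$ is perfect and $n\ge\max(4,d+\cd(k))$. Then $\HH^i(X,\KM_n/\ell)=0$ for every prime $\ell$ and every $i\ge n-1$.
\end{lem}

\begin{proof}
Suppose first that $\ell\ne\operatorname{char}k$. Then $\KM_n/\ell=\mathscr H^n_{\et}(\mu_\ell^{\otimes n})$ by the norm residue theorem \cite{Voe11}. In the Bloch--Ogus spectral sequence, $E_2^{i,j}=\HH^i(X,\mathscr H^j_{\et}(\mu_\ell^{\otimes n}))$ vanishes for $i>d$ and for $j>d+\cd(k)$. Since $i\ge n-1\geq d-1$, no differential enters or leaves $E_2^{i,n}$. It is thus a subquotient of $\HH^{i+n}_{\et}(X,\mu_\ell^{\otimes n})$. This group vanishes because the affine scheme $X$ has \'etale cohomological dimension $\le d+\cd(k)$.

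Suppose that $\ell=\operatorname{char}k$. Then $\KM_n/\ell$ is the sheaf $\nu(n)$ of logarithmic forms, and $\Z/\ell(n)=\nu(n)[-n]$ \cite{GL00}. This sheaf vanishes on $X$ if $n>d$. If $n=d$, then $k$ is algebraically closed, so motivic cohomology of $X$ in weight $d$ agrees with its \'etale version \cite[Theorem 3.1]{Gei10}. The \'etale resolution $0\to\nu(d)\to\Omega^d\xrightarrow{1-C}\Omega^d\to0$ shows that $\HH^i_{\et}(X,\nu(d))=0$ for $i\ge2$.
\end{proof}

\begin{lem}\label{lem:vanishing}
Suppose that $k$ is perfect and $d+\cd(k)\le5$. Let $\M$ be strictly $\aone$-invariant.
\begin{enumerate}
\item If $\M_{-5}(k)$ is torsion, then $\HH^5(X,\M)=0$.
\item If torsion classes of weight $\ge5$ generate $\M$ after four contractions, then $\HH^4(X,\M)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
A finite extension $L$ of $k(X)$ has $2$-cohomological dimension $\le5$, or satisfies $[L:L^2]\le2^5$ in characteristic $2$. In either case $\mathbf I^6(L)=0$. So $\KMW_j=\KM_j$ on the small Nisnevich site of $X$ for $j\ge5$.

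For (1) we may assume that $d=5$, so that $k$ is algebraically closed. By the Gersten resolution, $\HH^5(X,\M)$ is generated by the images of the groups $\HH^5_x(X,\M)$ for closed points $x$. Local coordinates at $x$ identify this group with $\M_{-5}(k)=\operatorname{Hom}(\KMW_5,\M)$, naturally in $\M$. Hence $\HH^5(X,\M)$ is generated by the images of the maps
\[
f_*:\CH^5(X)=\HH^5(X,\KMW_5)\longrightarrow\HH^5(X,\M),\qquad f\in\M_{-5}(k).
\]
Each $f$ has finite order, and $\CH^5(X)$ is divisible by Lemma \ref{lem:milnorvanishing}. So each $f_*$ is zero.

For (2), the quotient of $\M$ by the subsheaf that the given classes generate is killed by four contractions, so its $\HH^4$ vanishes. We may thus replace $\M$ by that subsheaf. Cohomology commutes with filtered colimits, so we may assume that the classes are finite in number. Filtering $\M$, we reduce to a single class of prime order $\ell$. We then have an exact sequence
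\[
0\longrightarrow\M'\longrightarrow\KMW_j/\ell\longrightarrow\M\longrightarrow0,\qquad j\ge5.
\]
Now $\HH^4(X,\KMW_j/\ell)=0$ by Lemma \ref{lem:milnorvanishing}, and $\HH^5(X,\M')=0$ by (1).
\end{proof}

\begin{prop}\label{prop:vanishing}
Assume \eqref{range}. Then $\HH^4(X,\mathbf I^5)=0$, and the groups
\[
\HH^i(X,\bpi_i\B\G),\quad\HH^{i+1}(X,\bpi_i\B\G),\quad\HH^{i+1}(X,\bpi_i\B\SL_3),\quad\HH^{i+1}(X,\bpi_i\Q_7)
\]
vanish for all $i\ge4$.
\end{prop}

\begin{proof}
We may assume that $d\in\{4,5\}$. Then $k$ is perfect with $\cd(k)\le1$, hence not formally real. Only cohomological degrees $4$ and $5$ matter. The groups of degree $5$ vanish by Proposition \ref{prop:torsion} and Lemma \ref{lem:vanishing}(1). Lemma \ref{lem:vanishing}(2) applies to $\bpi_4\B\G$ by Theorem \ref{thm:pi4} and Proposition \ref{prop:torsion}(2). It also applies to $\mathbf I^5$, which is the image of the torsion class $\eta:\KMW_5\to\KMW_4$.
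\end{proof}

\subsubsection*{The two invariants}
\begin{lem}\label{lem:mapstoP}
For any smooth $k$-scheme $X$, the image of $[X,\sP]\to\CH^2(X)$ is the set of $x$ with $P^1x=x^2$ mod $3$. The fiber over such an $x$ is a torsor under $D_x(X)$.
\end{lem}

\begin{proof}
The first statement is the definition of $\sP$. The group $\HH^{7,4}(X,\Z/3)$ acts transitively on the fiber over $x$. The stabilizer is the image of the homomorphism that $\theta$ induces on
\[
\pi_1\bigl(\operatorname{Map}(X,\EM(\Z(2),4)),x\bigr)=\HH^{3,2}(X,\Z).
\]
Let $\sigma\in\HH^{1,0}(S^1,\Z)$ be the generator. The loop corresponding to $y$ is the class $x+\sigma y$ on $X\times S^1$. Since $\sigma^2=0$ and $P^1$ is stable,
\[
\theta(x+\sigma y)=\theta(x)+\sigma(P^1y-2xy)=\theta(x)+\sigma(P^1y+xy).\qedhere
\]
\end{proof}

If $c_2(O)=c_2(O')=x$, we define $\delta(O,O')\in D_x(X)$ as the element carrying $\varphi(O)$ to $\varphi(O')$.

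\begin{thm}\label{thm:classification}
Assume \eqref{range}. Then $\varphi:\HH^1_{\Nis}(X,\G)\to[X,\sP]$ is bijective. Hence $c_2$ has image $\{x:P^1x=x^2\}$, and its fiber over such an $x$ is a torsor under $D_x(X)$. If $k$ is perfect and $d+\cd(k)\le4$, then $c_2$ is bijective.
\end{thm}

\begin{proof}
By Proposition \ref{prop:vanishing} and \ref{P:obstruction}, $[X,\B\G]\to[X,\tau_{\le3}\B\G]$ is bijective. Now apply Theorem \ref{thm:thirdstage} and Lemma \ref{lem:mapstoP}. Under the last hypothesis, $\HH^3(X,\KM_4/3)$ and $\CH^4(X)/3$ vanish by Lemma \ref{lem:milnorvanishing}.
\end{proof}

\subsection{Which algebras are Zorn algebras?}
\begin{thm}\label{thm:zorn}
Assume \eqref{range}. A generically split octonion algebra $O$ over $X$ is a Zorn algebra if and only if some $\xi\in K_0(X)$ has $c_1(\xi)=0$, $c_2(\xi)=c_2(O)$ and $c_4(\xi)=0$. This is always so if $\CH^4(X)/2=0$.
\end{thm}

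\begin{proof}
If $O$ is the Zorn algebra of a bundle $E$, take $\xi=[E]$. Conversely, let $\xi$ be given, and put $x=c_2(O)$.

\step{Step 1} We construct an oriented rank $3$ bundle $E$ with $c_2(E)=x$. The group $\CH^5(X)$ is divisible, so by \ref{P:RR} we may add the class of a zero-cycle to $\xi$ and assume that $c_5(\xi)=0$. By Serre's splitting theorem, $\xi$ differs by a trivial class from a rank $5$ bundle. This bundle is orientable because $c_1=0$.

We reduce its structure group using \ref{P:obstruction}. The only obstruction to a reduction to $\SL_4$ is $\pm c_5=0$ in $\HH^5(X,\KMW_5)=\CH^5(X)$. The primary obstruction to a further reduction to $\SL_3$ lies in $\HH^4(X,\KMW_4)$ and maps to $\pm c_4=0$. It therefore comes from $\HH^4(X,\mathbf I^5)$. This group vanishes by Proposition \ref{prop:vanishing}, and so does the remaining obstruction group $\HH^5(X,\bpi_4\Q_7)$.

\step{Step 2} The spaces $\B\SL_3$ and $\B\G$ have the same second Postnikov stage $\EM(\KM_2,2)$. So $O$ and the Zorn algebra of $E$ differ in $[X,\tau_{\le3}\B\G]$ by an element of $\HH^3(X,\bpi_3\B\G)$. By Theorem \ref{thm:thirdstage}, $\bar\alpha$ identifies this group with $\HH^3(X,\KM_4/3)$. By Lemma \ref{lem:alpha}, $4\alpha_0$ induces a lift $\KM_4/3\to\bpi_3(\B\SL_3)$ of $\bar\alpha$. Hence the element lifts to $\HH^3(X,\bpi_3\B\SL_3)$.

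Acting on $E$ by this lift gives an element of $[X,\tau_{\le3}\B\SL_3]$ that maps to the class of $O$. By Proposition \ref{prop:vanishing}, it comes from an oriented rank $3$ bundle. The Zorn algebra of that bundle is isomorphic to $O$, since $[X,\B\G]=[X,\tau_{\le3}\B\G]$.

\step{Step 3} By \ref{P:RR}, there is always a $\xi$ with $c_1(\xi)=0$ and $c_2(\xi)=x$. By \eqref{eq:wu}, $c_4(\xi)\equiv\theta(x)=0$ mod $3$. If $\CH^4(X)/2=0$, then $c_4(\xi)$ is divisible by $6$, and we can kill it by adding to $\xi$ a class supported in codimension $4$.
\end{proof}

\begin{rem}
The reduction from rank $4$ to rank $3$ in Step 1 is a case of Murthy's splitting conjecture, which is proved in characteristic $0$ in \cite{ABH}.
\end{rem}

\subsection{Which algebras have isometric norm forms?}
Alsaody and Gille \cite[\S6]{AG19} show that, for an octonion algebra $O$ over a ring $R$ with norm $N$, the maps from $\HH^1(R,\operatorname{Aut}O)$ to $\HH^1(R,\Spin(N))$ and to $\HH^1(R,\mathrm O(N))$ have the same kernel. By twisting, two octonion algebras have isometric norms exactly when their $\Spin_8$-torsors are isomorphic.

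\begin{thm}\label{thm:norms}
Assume \eqref{range}. Generically split octonion algebras $O,O'$ over $X$ have isometric norm forms if and only if they have the same second Chern class $x$ and $\delta(O,O')$ lies in the image of $\HH^3(X,\KM_4)\to D_x(X)$. If $k$ is perfect and $d+\cd(k)\le4$, this happens only when $O\cong O'$.
\end{thm}

\begin{proof}
Let $g:X\to\B\Spin_8$ classify the torsor of $O$. The algebras in question are those given by lifts of $g$ to $\B\G$. By Lemma \ref{lem:cohomology} they all have second Chern class $x=c_2(O)$, and $\varphi$ extends to a map from $\B\G\to\B\Spin_8$ to $\sP\to\EM(\Z(2),4)$. On $\bpi_3$ of the fibers, this map induces
\[
\psi:\KMW_4\oplus\KMW_4\longrightarrow\KM_4/3.
\]
Each component of $\psi$ is a multiple of the projection, since $\operatorname{Hom}(\KMW_4,\KM_4/3)=\Z/3$. The first component is non-zero because $\varphi\alpha\ne0$.

At the first Moore--Postnikov stage, any lift of $g$ differs from $O$ by an element of $\HH^3(X,\KMW_4)^{\oplus2}$. Every element occurs, as the higher obstruction groups vanish by Proposition \ref{prop:vanishing}. By naturality, $\psi$ carries this element to a representative of the class $\delta$. So the values of $\delta(O,-)$ on lifts of $g$ form the image of $\HH^3(X,\KMW_4)$ in $D_x(X)$.

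This is also the image of $\HH^3(X,\KM_4)$, because multiplication by $h$ induces a morphism $\KM_4\to\KMW_4$ lifting multiplication by $2$. Both assertions now follow from Theorem \ref{thm:classification}.
\end{proof}

\subsection{Examples in dimensions five and six}
In this subsection $k$ is algebraically closed. We use a simple variant of the construction in \cite{MK85}.

\begin{lem}\label{lem:hypersurface}
Let $Y$ be a product of projective spaces, of dimension $n$, and let $m\ge1$. There are an affine open subscheme $X(Y,m)\subset\aone\times Y$ and a homomorphism $\deg:\CH^n(X(Y,m))\to\Z/m$ that takes the pullback of a point of $Y$ to $1$.
\end{lem}

\begin{proof}
Let $s_0,\dots,s_N$ be a basis of the sections of $\mathscr O(1,\dots,1)$, let $t$ be the coordinate on $\aone$, and put $M=m\cdot N!$. Let $D$ be the divisor $\sum_it^is_i^M=0$. It is ample relative to $\aone$, so its complement $X(Y,m)$ is affine. By the localization sequence, it suffices to show that $m$ divides the degree over $\aone$ of every integral curve $C\subset D$ dominating $\aone$.

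Let $v$ be the valuation at a point of the normalization of $C$ above $t=0$, and trivialize $\mathscr O(1,\dots,1)$ there. The $s_i$ do not all vanish on $C$, so two non-zero terms of $\sum_i t^is_i^M$ have the same valuation. That is, $(i-j)v(t)=M(v(s_j)-v(s_i))$ for some $i\ne j$. Since $i-j$ divides $N!$, we see that $m$ divides $v(t)$. The degree of $C$ is the sum of the numbers $v(t)$.
\end{proof}

\begin{thm}\label{thm:examples}
There exist smooth affine $k$-schemes $X$ with each of the following properties.
\begin{enumerate}
\item $\dim X=5$, and $c_2$ is not surjective.
\item $\dim X=5$, and some generically split algebra with $c_2=0$ and split norm form is not split.
\item $\dim X=5$, and some generically split algebra is not a Zorn algebra.
\item $\dim X=6$, and some $x\in\CH^2(X)$ with $P^1x=x^2$ is not in the image of $c_2$.
\item For $k=\mathbb C$: $\dim X=6$, and some non-split Zorn algebra has the same image in $[X,\sP]$ as the split algebra.
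\end{enumerate}
\end{thm}

\begin{proof}
Write $h_i$ for the hyperplane class of the $i$-th factor of $Y$.

\step{Point 1} Take $X=X(\PP^4,3)$ and $x=h_1^2$. Then $P^1x-x^2=h_1^4$ has degree $1$, so $x$ is not in the image of $c_2$.

\step{Point 2} Take $Z=X((\PP^1)^3,3)$ and $X=Z\times\Gm$, and let $u\in\HH^{1,1}(\Gm,\Z)$ be the class of the coordinate. Then
\[
\HH^{3,2}(X,\Z)=\HH^{3,2}(Z,\Z)\oplus\operatorname{Pic}(Z)u,\qquad\HH^{7,4}(X,\Z/3)=\HH^{7,4}(Z,\Z/3)\oplus(\CH^3(Z)/3)u.
\]
The operation $P^1$ respects these decompositions and sends $au$ to $a^3u$. The $h_i$ generate $\operatorname{Pic}(Z)$, so $a^3=0$ mod $3$ for every $a$. The integral class $h_1h_2h_3u$ is therefore non-zero in $D_0(X)$. Apply Theorems \ref{thm:classification} and \ref{thm:norms}.

\step{Point 3} Take $X=X((\PP^1)^4,2)$ and $x=3(h_1h_2+h_3h_4)$. As $x=0$ mod $3$, Theorem \ref{thm:classification} gives an algebra $O$ with $c_2(O)=x$. We show that $\deg c_4(\xi)=1$ for every $\xi\in K_0(X)$ with $c_1(\xi)=0$ and $c_2(\xi)=x$. By Theorem \ref{thm:zorn}, $O$ is then not a Zorn algebra.

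View $X$ as an open subscheme of $(\PP^1)^5$. Let $u_i\in K_0((\PP^1)^5)$ be the class of a fiber of the $i$-th projection, so that $\operatorname{ch}(u_i)=h_i$. The class $\xi_0=-3(u_1u_2+u_3u_4)$ has $c_1=0$, $c_2=x$ and $c_4=9h_1h_2h_3h_4$.

We may assume that $\xi$ has rank $0$. Then $\zeta=\xi-\xi_0$ has $c_1=c_2=0$, so by \ref{P:RR} it is supported in codimension $\ge3$. It is thus the restriction of an integral combination of products of at least three distinct $u_i$. On $(\PP^1)^5$, such a combination has integral Chern character and $c_4=-6\operatorname{ch}_4$. Hence $c_4(\xi)=c_4(\xi_0)+c_4(\zeta)\equiv h_1h_2h_3h_4$ mod $2$.

\step{Point 4} We claim that, on any smooth connected $X$, the class $x=c_2(O)$ of a generically split algebra satisfies
\[
S^2S^1x=x\cdot S^1x\quad\text{in }\CH^5(X)/2.
\]
Let $\mathscr T$ be the $\G$-torsor of $O$, let $T\subset\SL_3$ be a split maximal torus, and let $B\supset T$ be a Borel subgroup of $\G$. The smooth projective morphism $\mathscr T/B\to X$ has a rational section, whose closure pushes forward to $[X]$. By the projection formula, pullback to $\mathscr T/B$ is injective on Chow groups mod $2$. By homotopy invariance, so is pullback to $\mathscr T/T$. There $x$ becomes $c_2$ of a sum of three line bundles with $c_1=0$. For such a bundle $S^1c_2=c_3$ and $S^2c_3=c_2c_3$, which proves the claim.

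Now take $X=X((\PP^1)^3\times\PP^2,2)$ and $x=3(h_1h_2+h_3h_4)$. Then $P^1x=x^2=0$ mod $3$. On the other hand, $S^1x=h_3h_4^2$ and $S^2S^1x=0$, while $x\cdot S^1x=h_1h_2h_3h_4^2$ has degree $1$.

\step{Point 5} Let $\beta:\Q_6\to\B\SL_3$ classify $\mathscr V$. The obstruction to extending $(n\beta,\beta)$ from $\Q_6\vee\Q_6$ to $\Q_6\times\Q_6$ is the Whitehead product
\[
n[\beta,\beta]\in[\Sigma(\Q_5\wedge\Q_5),\B\SL_3]=\bpi_4(\SL_3)_{-6}(\mathbb C).
\]
By Proposition \ref{prop:torsion} it vanishes for some $n>0$. We obtain an oriented rank $3$ bundle $E$ on $\Q_6\times\Q_6$ with $c_2(E)=0$ and $c_3(E)=2(nv_1+v_2)$. Here $v_1,v_2$ are the two pullbacks of a generator $v$ of $\CH^3(\Q_6)$.

The Zorn algebra $O$ of $E$ has underlying bundle $\mathscr O^2\oplus E\oplus E^\vee$, whose sixth Chern class is $-c_3(E)^2=-8nv_1v_2$. The class $\varphi(O)$ is trivial, since $\CH^2(\Q_6\times\Q_6)=0$ and $\HH^{7,4}(\Q_6\times\Q_6,\Z/3)=(\mathbb C^\times/3)^{\oplus2}=0$.

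Let $Z$ be a dense affine open subscheme of an abelian threefold, and put $X=Z\times Z$. An abelian sixfold has a non-zero $6$-form, so its rational zero-cycles are not supported on a divisor \cite{BS83}. Hence some point $(p_1,p_2)$ has infinite order in $\CH^6(X)$. As $\dim Z=3$, the composite $[Z,\Q_6]\to\HH^3(Z,\KMW_3)\to\CH^3(Z)$ is surjective. Choose $f_i:Z\to\Q_6$ with $f_i^*v=[p_i]$. The pullback of $O$ along $f_1\times f_2$ has trivial image in $[X,\sP]$. Its underlying bundle has $c_6=-8n[(p_1,p_2)]\ne0$, so it is not split.
\end{proof}

\end{document}
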